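\documentclass[a4paper,UKenglish]{lipics-v2019}

\usepackage{microtype}
\usepackage{amsmath,amssymb}

\newcommand{\eps}{\varepsilon}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\ent}{\mathrm{H}}
\newcommand{\info}{\mathrm{I}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ceil}[1]{\lceil#1\rceil}
\newcommand{\floor}[1]{\lfloor#1\rfloor}

\title{On the Query Time of Dynamic Range Majority}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Theory of computation~Data structures design and analysis}
\keywords{range majority, dynamic data structures, cell probe lower bounds}
\nolinenumbers

\begin{document}

\maketitle

\begin{abstract}
Given $\alpha\in(0,1)$, a range $\alpha$-majority query reports the elements that occupy more than an $\alpha$ fraction of a range of a sequence. Under insertions and deletions, the best known query time is $O(\lg n/(\alpha\lg\lg n))$. Gagie, He and Navarro (Compressed Dynamic Range Majority and Minority Data Structures, Algorithmica, 2020) asked whether $O(\lg n/\lg\lg n+1/\alpha)$ is possible with polylogarithmic update time. We come within a factor of $\lg\lg n$ of this target. Our $O(n)$-word data structure reports the $\alpha$-majorities and their exact frequencies in $O(\lg n/\lg\lg n+(1/\alpha)\lg\lg n)$ time, for any $\alpha$ given with the query. Its amortized update time is polylogarithmic and independent of $\alpha$.

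We then show that the extra factor is necessary, so the answer to the question is no. With polylogarithmic update time, a query needs $\Omega(\lg n/\lg\lg n+(1/\alpha)\lg\lg n)$ cell probes for every integer $1/\alpha$ between $2$ and $\lg^{2-\eps}n$, where $\eps>0$ is any constant. If frequencies must be reported, the same bound holds up to $1/\alpha=n^{1-\eps}$. The lower bounds allow amortized updates, bounded error, and an $\alpha$ fixed in advance.
\end{abstract}

\section{Introduction}

The frequent elements of a data set are among its most useful summaries in data mining, databases and network monitoring. The range majority problem asks for this summary on any subrange of a sequence, and it has received much attention~\cite{kn2008,dhmns2013,ehmn2016,ghn2020,bgmnn2021}. Let $S[1..n]$ be a sequence and let $\alpha\in(0,1)$. Given indices $a\le b$, a \emph{range $\alpha$-majority query} asks for all elements that occur more than $\alpha(b-a+1)$ times in $S[a..b]$. There are fewer than $1/\alpha$ of them. In the dynamic problem, elements may be inserted and deleted at any position.

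In static settings the problem is well understood: linear space suffices for the optimal $O(1/\alpha)$ query time, even when $\alpha$ is part of the query~\cite{bgmnn2021}. In dynamic settings, the best solutions are those of Elmasry et al.~\cite{ehmn2016} and Gagie et al.~\cite{ghn2020}. They answer queries in $O(\lg n/(\alpha\lg\lg n))$ time and perform updates in $O((\lg n)/\alpha)$ amortized time. Both produce $O(1/\alpha)$ candidates and verify each with its own dynamic counting query, which is why the two factors in the query time multiply.

The known lower bounds only add. With polylogarithmic update time a query needs $\Omega(\lg n/\lg\lg n)$ time~\cite{hr2003,ehmn2016}, and writing the output may need $\Omega(1/\alpha)$ time. Gagie et al.~\cite{ghn2020} left open whether $O(\lg n/\lg\lg n+1/\alpha)$ query time can be achieved with polylogarithmic update time, even without compression.

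Our approach to this question resembles the approximate range mode structures of El-Zein et al.~\cite{ehmns2019}. They describe frequencies at a sequence of scales and allow each scale an error that grows with it. Coarse scales are then small and seldom need repair, and a coarse estimate limits what a finer scale has to distinguish. Majority queries are exact, but we show that such approximations, chained together, give exact frequencies faster than counting each element separately.

\begin{table}[t]
\centering\small
\begin{tabular}{|c|c|c|c|c|}
\hline
Threshold & Query Time & Update Time & Space in Words & Source\\
\hline
fixed $\alpha$ & $O((\lg^2 n)/\alpha)$ & $O((\lg^2 n)/\alpha)$ & $O(n/\alpha)$ & \cite{kn2008}\\
fixed $\alpha$ & $O((\lg n)/\alpha)$ & $O((\lg n)/\alpha)$ & $O((n\lg n)/\alpha)$ & \cite{kn2008}\\
fixed $\alpha$ & $O(\lg n/(\alpha\lg\lg n))$ & $O((\lg n)/\alpha)$ & $O(n)$ & \cite{ehmn2016}\\
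any $\beta\ge\alpha$ & $O(\lg n/(\beta\lg\lg n))$ & $O((\lg n)/\alpha)$ & compressed & \cite{ghn2020}\\
\hline
any $\alpha$ & $O(\lg n/\lg\lg n+(\lg\lg n)/\alpha)$ & $O(\lg^6 n)$ & $O(n)$ & new\\
\hline
\end{tabular}
\caption{Dynamic Range Majority Upper Bounds. Update times are amortized.}
\label{table:upper}
\end{table}

\subparagraph*{Our Results.}
We design a deterministic $O(n)$-word data structure that reports the $\alpha$-majorities of a range, with their frequencies, in $O(\lg n/\lg\lg n+(1/\alpha)\lg\lg n)$ time (Theorem~\ref{thm:upper}). This improves the previous query time whenever $1/\alpha=\omega(1)$, by a factor of up to $\lg n/(\lg\lg n)^2$. The threshold is given with the query, and no bound on it is needed at construction time. Updates take $O(\lg^6n)$ amortized time. This is slower than $O((\lg n)/\alpha)$ when $1/\alpha=o(\lg^5n)$ and faster when $1/\alpha=\omega(\lg^5n)$; we have not tried to optimize the exponent.

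We also prove that, for polylogarithmic update time and words of $\Theta(\lg n)$ bits, our query time is optimal for every integer $1/\alpha\in[2,\lg^{2-\eps}n]$ (Theorem~\ref{thm:lower}). For example, when $1/\alpha=\ceil{\lg n}$ the query complexity is $\Theta(\lg n\lg\lg n)$, while the bound asked for in~\cite{ghn2020} would be $O(\lg n)$. This settles their question in the negative. For queries that return frequencies, as ours do, the bound is optimal for all integers $1/\alpha\in[2,n^{1-\eps}]$. We do not determine whether the $\lg\lg n$ factor is needed when $1/\alpha\ge\lg^{2-o(1)}n$ and frequencies are not requested.

Tables~\ref{table:upper} and~\ref{table:lower} place these results next to the earlier ones, which Section~\ref{sec:previous} reviews.

\begin{table}[t]
\centering\small
\begin{tabular}{|c|c|c|c|}
\hline
Output & Range of $1/\alpha$ & Probes per Query & Source\\
\hline
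majorities & $[2,n^{1-\eps}]$ & $\Omega(\lg n/\lg\lg n)$ & \cite{hr2003,ehmn2016}\\
\hline
majorities & $[2,\lg^{2-\eps}n]$ & $\Omega(\lg n/\lg\lg n+(\lg\lg n)/\alpha)$ & new\\
majorities and frequencies & $[2,n^{1-\eps}]$ & $\Omega(\lg n/\lg\lg n+(\lg\lg n)/\alpha)$ & new\\
\hline
\end{tabular}
\caption{Dynamic Range Majority Lower Bounds for Polylogarithmic Update Time.}
\label{table:lower}
\end{table}

\section{Previous Work}
\label{sec:previous}

\subparagraph*{Range Majority.}
Karpinski and Nekrich~\cite{kn2008} introduced the problem. For static sequences, Durocher et al.~\cite{dhmns2013} obtained $O(1/\alpha)$ query time for fixed $\alpha$, by storing short candidate lists for a family of ranges and verifying the candidates. Belazzougui et al.~\cite{bgmnn2021} reached the same time in compressed space with $\alpha$ given at query time.

For the dynamic problem, Karpinski and Nekrich gave the first two tradeoffs in Table~\ref{table:upper}. They kept candidate lists with slack in the threshold so that the lists change rarely, a device that we also use. Elmasry et al.~\cite{ehmn2016} reduced the space to $O(n)$ words and the query time to $O(\lg n/(\alpha\lg\lg n))$. Gagie et al.~\cite{ghn2020} matched these times in space bounded by the high-order entropy of $S$, and supported any threshold $\beta\ge\alpha$. If false positives of relative frequency at least $\alpha-\delta$ are allowed, Wei and Yi~\cite{wy2011} answer queries in $O(\lg n+1/\delta)$ time.

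\subparagraph*{Approximate Range Mode.}
El-Zein et al.~\cite{ehmns2019} gave a static $O(n/\eps)$-bit encoding and the first dynamic structure for $(1+\eps)$-approximate range mode. They do not consider majority queries. We take two things from their work. The first is the separate treatment of low and high frequencies. The second is to witness a frequency by an interval of occurrences contained in the query range. Our hierarchy of lazily repaired approximations resembles theirs, described above. We combine ours with periodic refreshing and word packing, as in the partial sums structure of Dietz~\cite{dietz1989}.

\subparagraph*{Dynamic Lower Bounds.}
Fredman and Saks~\cite{fs1989} introduced the chronogram method, which divides the updates into epochs of geometrically decreasing size. Husfeldt and Rauhe~\cite{hr2003} extended it to threshold queries, and Elmasry et al.~\cite{ehmn2016} noted the consequence for range majority. P\u{a}tra\c{s}cu and Demaine~\cite{pd2006} measured information over a tree of time intervals. Bounds of $\Omega((\lg n/\lg\lg n)^2)$ are known for other problems, through the work of Larsen~\cite{larsen2012} and, for Boolean queries, of Ko~\cite{ko2026}. Our upper bound excludes a bound of that size for $1/\alpha=O(\lg n)$.

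Our proof arranges the epochs of a chronogram in binary trees, and shows that a single probed cell is subject to separate demands from all levels of a tree. It uses the observation of P\u{a}tra\c{s}cu and Thorup~\cite{pt2009} that the cells probed by a large batch of queries are cheap to describe. It also uses the familiar extraction of bits by comparisons against a known prefix~\cite{mnsw1998}, and concentration of measure in product spaces~\cite{mcdiarmid1989}.

\section{Dynamic Range Majority}
\label{sec:upper}

We call the elements of $S$ \emph{colors}, and write $[m]=\{1,\ldots,m\}$. Throughout, $n$ is sufficiently large and words have $w=\Theta(\lg n)$ bits. Upper bounds are in the word RAM, where a color fits in a word. We rebuild everything when $n$ doubles or halves.

Lower bounds are in the cell probe model with $w$-bit addresses, for sequences of length at most $n$ and a fixed $\alpha$. The data structure may read a random string for free. It has \emph{update time} $t_u\ge1$ if any $m$ updates, starting from the empty sequence, make at most $mt_u$ probes in expectation. It has \emph{query time} $t$ if, after any fixed updates, any fixed query makes at most $t$ probes in expectation and is correct with probability at least $2/3$. The first term of our bound is essentially known~\cite{fs1989,hr2003}. Appendix~\ref{appendix} contains a proof for this model.

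\begin{theorem}
\label{thm:easy}
Let $\eps\in(0,1)$ be a constant and let $1/\alpha\in[2,n^{1-\eps}]$ be an integer. A range $\alpha$-majority data structure with update time $\lg^{O(1)}n$ has query time $\Omega(\lg n/\lg\lg n)$.
\end{theorem}

We turn to the upper bound, which relies on three published results.

\begin{lemma}
\label{lem:tools}
The following deterministic data structures exist.
\begin{enumerate}
\item A packed memory array keeps $n$ items in order in $O(n)$ slots, with $O(1)$ empty slots between consecutive items. An insertion or deletion takes $O(\lg^2n)$ amortized time~\cite{ikr1981,bdf2005}.
\item A bit vector of length $n$ can be kept in $O(n)$ words so that flipping a bit and finding the $i$th one take $O(\lg n/\lg\lg n)$ time~\cite{rrr2001}.
\item A set of at most $n$ points with word-size integer coordinates can be kept in linear space with $O(\lg n)$ amortized update time, so that the $m$ points in a three-sided range are reported in $O(\lg n/\lg\lg n+m)$ time~\cite{willard2000}.
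\end{enumerate}
\end{lemma}

We keep $S$ in a packed memory array of $N=O(n)$ slots, where $N$ is a power of two. We mark the occupied slots in a bit vector, which translates indices into slots in $O(\lg n/\lg\lg n)$ time. An update of $S$ becomes $O(\lg^2n)$ amortized \emph{slot updates}, each of which fills or empties one slot. From now on a query is an interval $[a,b]$ of slots. If it contains $s$ elements, then it has $O(s)$ slots, and we must find the colors with more than $\tau=\alpha s$ occurrences in it.

The occurrences of each color are stored in the following standard finger search tree, described in Appendix~\ref{appendix}. A balanced search tree maps each color to its tree.

\begin{lemma}
\label{lem:finger}
A set of at most $N$ slots can be kept in linear space with updates, rank, select and successor in $O(\lg n)$ time. Given an interval and a pointer to a member inside it, the number $d$ of members in the interval can be found in $O(\lg(2+d))$ time.
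\end{lemma}

Let $P=\Theta(\lg^3n)$ be a power of two. We use one structure for \emph{low} frequency queries, which have $\tau<P$, and another for \emph{high} frequency queries, which have $\tau\ge P$.

\subparagraph*{Low Frequencies: $O(n)$ Words, $O(\lg n/\lg\lg n+(1/\alpha)\lg\lg n)$ Query Time.}
Here we use a simplified form of the intervals of El-Zein et al.~\cite{ehmns2019}. Such an interval identifies a candidate and also gives us a finger into the query range.

\begin{lemma}
\label{lem:low}
Low frequency queries can be answered, with frequencies, in $O(\lg n/\lg\lg n+(1/\alpha)\lg\lg n)$ time, using $O(n)$ words and $O(\lg n\lg\lg n)$ amortized time per slot update.
\end{lemma}
\begin{proof}
Consider a level $j$ with $1\le2^j\le P$. For every color with at least $2^j$ occurrences, we partition the occurrences into \emph{runs} of at least $2^j$ and fewer than $2^{j+1}$ consecutive occurrences. A run that begins in slot $l$ and ends in slot $r$ is stored as the point $(l,r)$ in a structure of Lemma~\ref{lem:tools}(3) for level $j$, with pointers to its color and its first occurrence. The runs are also kept in a search tree ordered by color and position. The space is $O(\sum_jn/2^j)=O(n)$.

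A new occurrence joins the run that surrounds it, or else an adjacent run. A run that becomes too short is merged with a neighbor, and a run that becomes too long is split evenly. The only run of a color is created or dropped when the color's count reaches or falls below $2^j$. Thus a slot update changes $O(1)$ runs per level, and their endpoints are found by rank and select in $O(\lg n)$ time.

For a query, take the largest $j$ with $2^{j+2}\le\tau$, or $j=0$ if $\tau<4$. Report the runs of level $j$ with $a\le l$ and $r\le b$. Runs share no elements and $2^j>\tau/8$, so at most $q=\ceil{8/\alpha}$ are reported. Every $\alpha$-majority owns a reported run. For $j=0$ this holds because each occurrence is a run. For $j>0$, a color that has runs, none of them inside $[a,b]$, has its occurrences in $[a,b]$ in at most two runs. It therefore has fewer than $2^{j+2}\le\tau$ of them.

We remove duplicate colors by marking them temporarily, and count each remaining color $c$ using Lemma~\ref{lem:finger}. The counts $d_c$ sum to at most $s<P/\alpha$. By concavity, $\sum_c\lg(2+d_c)\le q\lg(2+s/q)=O((1/\alpha)\lg\lg n)$.
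\end{proof}

\subparagraph*{High Frequencies: $O(n)$ Words, $O(\lg n/\lg\lg n+(1/\alpha)\lg\lg n)$ Query Time.}
Finger search is too slow when frequencies are large, so we first build a tool that counts $k$ colors at once. A scale that tolerates an error of about $B$ can use a tree of degree $B$, which has height $O(\lg n/\lg B)$. Given the estimate from the next coarser scale, it needs only $O(\lg B)$ bits per node and color. Each scale therefore costs $O(1)$ words per color, and since $B$ can be squared from one scale to the next, there are $O(\lg\lg n)$ scales.

\begin{lemma}
\label{lem:counters}
Consider $m\le N$ vectors of $k$ nonnegative integers, initially zero, such that each coordinate always sums to at most $N$. They can be kept in $O(mk\lg\lg n)$ words so that one entry is incremented or decremented in $O(\lg^2n)$ amortized time, and the sum of the vectors preceding a given one is found in $O(\lg n/\lg\lg n+k\lg\lg n)$ time.
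\end{lemma}
\begin{proof}
Let $b_j=2^j\ceil{\lg\lg N}$ and $B_j=2^{b_j}$, so that $B_{j+1}=B_j^2$. Let $J=O(\lg\lg n)$ be the least index with $B_J>N$, and note that $b_J\le2\lg N$. For $0\le j\le J$ we build a tree of degree $B_j$ whose leaves are the $m$ vectors. It has $O(m)$ nodes and height $d_j\le\ceil{\lg N/b_j}\le B_j$.

For each coordinate, a node stores the exact total of its subtree. A nonroot node also has an \emph{estimate} of the total below its left siblings, namely the value that this total had at the last refresh. We store the estimate only modulo $B_j^5$. The $k$ residues of a node are packed into fields of $5b_j+1$ bits, whose top bits are zero.

An update corrects the exact totals along one path in each tree. Every internal node counts the updates below it, separately for each coordinate. For $j\ge1$, when a count reaches $B_j$ we reset it and refresh that coordinate's estimates at all children. This takes $O(B_j)$ time, or $O(1)$ amortized time per node of the path. For $j=0$ we refresh after every update, in $O(B_0)=O(\lg n)$ time per node. The amortized total is $O(B_0d_0+\sum_jd_j)=O(\lg^2n)$.

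For a query, fix a coordinate and let $v$ be the required sum. Let $v_j$ be the sum of the unreduced estimates along the path to the given leaf in tree $j$. Then
\[
v_0=v\qquad\text{and}\qquad|v_j-v|\le d_jB_j\le B_j^2 .
\]
We compute $v_j\bmod B_j^5$ for all coordinates together, by adding the packed residues along the path and clearing the top bits after each addition. Including unpacking, this takes $O(d_j(1+kb_j/w)+k)=O(\lg n/b_j+k)$ time.

Since $0\le v_J\le N+B_J^2<B_J^5$, the residue of $v_J$ equals $v_J$. For $j<J$ we have $|v_j-v_{j+1}|\le B_j^2+B_j^4<B_j^5/2$. Hence $v_j$ is the integer closest to $v_{j+1}$ that has the computed residue. We recover $v_{J-1},\ldots,v_0$ in turn, each in constant time per coordinate. The total time is $\sum_jO(\lg n/b_j+k)=O(\lg n/\lg\lg n+k\lg\lg n)$.
\end{proof}

To apply the lemma, the candidates of a query must be the coordinates of a single such structure.

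\begin{lemma}
\label{lem:high}
High frequency queries can be answered, with frequencies, in $O(\lg n/\lg\lg n+(1/\alpha)\lg\lg n)$ time, using $O(n)$ words and $O(\lg^4n)$ amortized time per slot update.
\end{lemma}
\begin{proof}
Consider each pair of powers of two $f,W$ with $P\le f\le W\le2N$, and let $k=W/f$. A \emph{window} is an interval of $W$ slots that starts at a multiple of $W/2$. Slots are numbered from $0$, and those beyond the array count as empty. We cut each window into $f/P$ \emph{chunks} of $kP$ slots and give it $2k$ \emph{registers}. A color without a register receives one when its frequency in the window reaches $f$, and releases it when the frequency falls below $f/2$. At most $W/(f/2)=2k$ registers are in use. We keep a list of the free ones and a search tree from colors to registers.

For each chunk and register we record the number of occurrences of the register's color in the chunk, and a pointer to the first such occurrence, if any. The numbers form one vector per chunk and are stored using Lemma~\ref{lem:counters}. A window takes $O((f/P)k\lg\lg n)=O((W/P)\lg\lg n)$ words. Over all windows and all $O(\lg^2n)$ pairs, this is $O((N/P)\lg^2n\lg\lg n)=o(n)$.

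A slot update affects at most two windows per pair. In each, we find the new frequency of the color by two rank queries. If the color has a register, we change one number and at most one pointer, in $O(\lg^2n)$ amortized time. Assigning or releasing a register takes $O(f)$ such changes. We charge a release to the preceding assignment. We charge an assignment to the $f/2$ or more insertions of that color into the window since its last release, or since the array was empty. Summing over the pairs gives $O(\lg^4n)$.

For a query, let $W=2^{\ceil{\lg(b-a+1)}+1}$ and let $f$ be the largest power of two not exceeding $\tau$. Then $P\le f\le W$ and $k=O(s/\tau)=O(1/\alpha)$. Some window contains $[a,b]$, and every $\alpha$-majority has a register there. It suffices to count all colors with registers in two prefixes of this window. For each prefix, Lemma~\ref{lem:counters} accounts for the chunks before its last chunk. In the last chunk we apply Lemma~\ref{lem:finger} from each stored pointer that lies in the prefix. These at most $2k$ counts sum to at most $kP$, so by concavity they take $O(k\lg P)=O(k\lg\lg n)$ time.
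\end{proof}

Lemmas~\ref{lem:low} and~\ref{lem:high}, with $O(\lg^2n)$ slot updates per update, give our upper bound.

\begin{theorem}
\label{thm:upper}
A sequence of $n$ colors can be maintained deterministically in $O(n)$ words, with insertions and deletions in $O(\lg^6n)$ amortized time. Given any range and any $\alpha\in(0,1)$, the $\alpha$-majorities of the range and their frequencies are reported in $O(\lg n/\lg\lg n+(1/\alpha)\lg\lg n)$ worst-case time.
\end{theorem}

\section{Lower Bounds for Dynamic Range Majority}
\label{sec:lower}

In this section we show that the $\Theta(\lg\lg n)$ scales of Lemma~\ref{lem:counters} cannot be avoided.

The plan is the following. We hide a vector of $k=\Theta(1/\alpha)$ prefix sums in the frequencies, and update it by bursts at $\Theta(\lg\lg n)$ scales. The bursts of any one scale contribute $\Omega(k\lg n)$ bits that a query must read. We show that these contributions add up, although the final sums are much shorter. This handles queries that return frequencies. A plain majority query returns only one bit per color, so we finally show that one small set of cells answers enough such queries to reveal the frequencies.

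Fix a constant $\eps\in(0,1)$, an integer $K=1/\alpha\in[2,n^{1-\eps}]$, and a data structure with update time $t_u=\lg^{O(1)}n$ and query time $t$. We write $\ent$ for entropy and $\info$ for mutual information. The construction has three integer parameters, chosen later: a number of colors $1\le k\le K/2$, a sparsity $g\ge0$, and a height $h\ge0$. Put
\[
L=\lg n,\quad \lambda=\ceil{\lg(t_uL^5)},\quad \rho=2^{5\lambda},\quad \sigma=2^{h+1}-1,\quad D=2^{h+2}\lambda .
\]
Thus $\lambda=\Theta(\lg\lg n)$. We will always have $D\le L^{\eps/40}$. Let $\ell$ be the largest multiple of $\sigma$ with $\rho^\ell\le n^{\eps/2}$, and let $X=\rho^\ell$. Then $\ell=\Theta(L/\lambda)$ and $\ell\le L$.

\subparagraph*{The Hard Instance.}
Split the list $\ell,\ell-1,\ldots,1$ into blocks of $\sigma$ consecutive numbers. View each block as the preorder of a perfect binary tree of height $h$. If node $e$ has height $j$, its subtree is $T(e)=\{e,e-1,\ldots,\bar e+1\}$, where $\bar e=e-(2^{j+1}-1)$. Define
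\[
b_e=2^j\lambda,\qquad \mu_e=2^{2b_e-2\lambda},\qquad R_e=2^\lambda\rho^{\bar e}.
\]
Cut $[X]$ into $R_e$ equal intervals. Let $z_e:[X]\to\mathbb{Z}^k$ be a random function that is constant on each interval. Its $kR_e$ entries are independent and uniform in $\{\mu_ei:0\le i<2^{b_e}\}$. The functions $z_e$ are independent, and we put $Z=\sum_ez_e$. The entries of $z_e$ are less than $2^{3b_e}$, so those of $Z$ are less than $\ell\cdot2^{3\cdot2^h\lambda}\le2^D$.

\begin{proposition}
\label{prop:peel}
The vector $Z(x)$ and the vectors $z_{e'}(x)$ for $e'\notin T(e)$ determine $z_e(x)$.
\end{proposition}
\begin{proof}
They determine $\sum_{e'\in T(e)}z_{e'}(x)$. If $e$ has height $j\ge1$, its proper descendants contribute less than $2^{j+1}\cdot2^{3b_e/2-2\lambda}\le\mu_e$ to each coordinate. Rounding down to a multiple of $\mu_e$ leaves $z_e(x)$.
\end{proof}

We now encode $Z$ in a sequence. A \emph{segment} representing an integer vector $\delta\in[-2^D,2^D]^k$ is a string of length $K2^D$. It has $2^D+\delta_c$ copies of each color $c\in[k]$, and a filler color everywhere else. Let $\cV=\{v^1,v^2,\ldots\}$ be the set of vectors in $\{-1,\ldots,2^D-1\}^k$ with at most $g$ entries different from $-1$. Put $v^0=0$ and $Z(0)=0$. To the right of a fixed midpoint we place $X$ segments, of which the $x$th represents $Z(x)-Z(x-1)$. To the left we place $|\cV|$ segments, of which the $i$th from the midpoint represents $v^{i-1}-v^i$. Our parameters will satisfy $|\cV|=n^{o(1)}$, so the length $(X+|\cV|)K2^D$ is at most $n$. We pad it to $n$ with filler.

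For $v=v^i$, let $Q(x,v)$ be the query that spans the first $i$ segments on the left and the first $x$ on the right. The sums telescope, so the frequency of color $c$ minus $\alpha$ times the length of the range is $Z(x)_c-v_c$. Therefore
\begin{equation}
\label{eq:compare}
c\in[k]\text{ is an $\alpha$-majority of }Q(x,v)\iff Z(x)_c>v_c .
\end{equation}

Adding $z_e$ to the represented function, or subtracting it, changes at most $R_e$ segments. We do this in a fixed way, by exchanging colors with filler at two updates per exchange. It takes at most $2kR_e2^{3b_e}\le k\rho^e$ updates, because $1+\lambda+3b_e\le5\lambda(e-\bar e)$.

To handle amortization, we place the additions inside a longer update sequence. A \emph{round of level $e$} draws a fresh copy of $z_e$ and adds it, runs $\rho$ rounds of level $e-1$ if $e>1$, and then subtracts the copy. We build the sequence for the zero function by $n$ insertions and run $n$ rounds of level $\ell$. There are $n\rho^{\ell-e}$ rounds of level $e$ and at most $3\ell nk\rho^\ell$ updates in all. A uniformly chosen round of level $e$, including its nested rounds, thus makes at most $3\ell t_uk\rho^e$ probes in expectation.

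We stop in a uniformly chosen round of level $1$, just after its addition. At that time one round of each level is in progress, and it is uniform among the rounds of its level. Let $z_\ell,\ldots,z_1$ be the copies drawn by these rounds, so that the sequence represents their sum $Z$. All queries below are run on the memory as it is at this time.

\emph{Epoch} $e$ lasts from the start of the current round of level $e$ to the start of the current round of level $e-1$, or to the stopping time if $e=1$. A cell \emph{belongs} to the epoch in which it was last written, if there is one. Let $M_e$ list the address, content and epoch of every cell that belongs to one of the epochs $1,\ldots,e$; the list $M_0$ is empty. These epochs lie within the current round of level $e$. A record has $O(w)$ bits and $2^\lambda\ge t_uL^5$, so
\begin{equation}
\label{eq:memory}
\Ex|M_e|\le k2^\lambda\rho^e/L^2\qquad\text{and}\qquad\ent(M_e)\le k2^\lambda\rho^e/L^2 .
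\end{equation}

Let $\omega$ consist of the choice of stopping round, the draws of all other rounds, the random string of the data structure, and some further independent random values used in Lemma~\ref{lem:plain}. It is independent of $z_\ell,\ldots,z_1$. The memory at the start of epoch $e$ is determined by $\omega$ and the functions $z_{e'}$ with $e'>e$.

Given a power of two $R\le X$, choose $x_1$ uniformly and independently from $[X/R]$, and let $x_i=x_1+(i-1)X/R$ for $i\in[R]$. Define
\[
\zeta_e=(z_e(x_1),\ldots,z_e(x_R))\qquad\text{and}\qquad C_e=\bigl(\omega,\ x_1,\ M_{\bar e},\ (z_{e'})_{e'\notin T(e)}\bigr).
\]
We call $C_e$ the \emph{context} of $e$. If a cell is known not to belong to an epoch of $T(e)$, its content follows from its address and $C_e$. Indeed, either it is listed in $M_{\bar e}$ or it is unchanged since the start of epoch $e$. On the other hand, the context says little about $\zeta_e$.

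\begin{lemma}
\label{lem:leak}
If $R\le R_e$, then $\ent(\zeta_e)=Rkb_e$ and $\info(\zeta_e;C_e)\le Rk/L^2$.
\end{lemma}
\begin{proof}
Divide the $R_e$ intervals of $z_e$ into $R_e/R$ classes by their index modulo $R_e/R$. Then $\zeta_e$ is the list of values on a uniformly random class, selected by $x_1$. It is uniform and independent of $(x_1,C')$, where $C'=(\omega,(z_{e'})_{e'\notin T(e)})$. Given $C'$, the values on different classes are independent. Their conditional mutual informations with $M_{\bar e}$ therefore sum to at most $\ent(M_{\bar e})$, which is at most $kR_e/L^2$ by~\eqref{eq:memory}. Averaging over the classes proves the claim.
\end{proof}

\subparagraph*{Adding Up the Scales.}
Fix one of the trees $T=T(r)$, with root $r$, and let $R=R_r$. Note that $R\le R_e$ and that $C_e$ determines $C_r$ for all $e\in T$. A \emph{$T$-cell} is a cell that belongs to an epoch of $T$. A \emph{summary} consists of a random variable $A$, the \emph{advice}, and a list $Y=(Y_1,Y_2,\ldots)$ of contents of $T$-cells, with the following properties.
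\begin{enumerate}
\item $A$ determines a set $G\subseteq[R]$, the length of $Y$, and the epoch of each cell in the list.
\item $C_r$, $A$ and $Y_1,\ldots,Y_{i-1}$ determine the address of the $i$th cell.
\item $C_r$, $A$ and $Y$ determine $Z(x_i)$ for every $i\in G$.
\item $\ent(A)\le Rk$ and $\Ex|G|\ge R/4$.
\end{enumerate}
The vectors in property~3 have at most $RkD$ bits. The next lemma shows that $Y$ must nevertheless have $\Omega(RkDh)$ bits.

\begin{lemma}
\label{lem:add}
Every summary satisfies $w\cdot\Ex|Y|\ge Rk(h+1)2^h\lambda/8$.
\end{lemma}
\begin{proof}
For $e\in T$ let $\phi(e)=\ent(Y\mid A,C_e)$. Then
\begin{equation}
\label{eq:split}
\phi(e)=\info(Y;z_e\mid A,C_e)+\ent(Y\mid A,C_e,z_e).
\end{equation}

We start with the first term. By Lemma~\ref{lem:leak} and property~4, $\ent(\zeta_e\mid A,C_e)\ge Rkb_e-2Rk$. By property~3 and Proposition~\ref{prop:peel}, the triple $(Y,A,C_e)$ determines $z_e(x_i)$ for $i\in G$. Hence $\ent(\zeta_e\mid Y,A,C_e)\le(R-\Ex|G|)kb_e\le\frac34Rkb_e$. As $\zeta_e$ is a function of $z_e$ and $C_e$, and $b_e\ge16$, we obtain
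\[
\info(Y;z_e\mid A,C_e)\ge\info(Y;\zeta_e\mid A,C_e)\ge Rkb_e/8 .
\]

For the second term, suppose $e$ has children $e'$ and $e''$. Fix a value $a$ of $A$ and an index $i$. For a random variable $C$, write $\eta(C)=\ent(Y_i\mid Y_1,\ldots,Y_{i-1},C,A=a)$. Each of $C_{e'}$ and $C_{e''}$ determines $(C_e,z_e)$, so both $\eta(C_{e'})$ and $\eta(C_{e''})$ are at most $\eta(C_e,z_e)$.

The value $a$ fixes the epoch of the $i$th cell, and this epoch lies outside at least one of the disjoint sets $T(e')$ and $T(e'')$, say $T(e')$. Property~2 gives the address of the cell, and $C_{e'}$ then gives its content, so $\eta(C_{e'})=0$. It follows that $\eta(C_e,z_e)\ge\eta(C_{e'})+\eta(C_{e''})$. Summing over $i$ and averaging over $a$ gives, by the chain rule,
\[
\ent(Y\mid A,C_e,z_e)\ge\phi(e')+\phi(e'').
\]

Induction on~\eqref{eq:split} now yields $\phi(r)\ge\frac{Rk}{8}\sum_{e\in T}b_e$. Each of the $h+1$ levels of $T$ contributes $2^h\lambda$ to this sum. Finally, $\phi(r)\le w\cdot\Ex|Y|$, because $A$ determines $|Y|$.
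\end{proof}

\subparagraph*{Queries with Frequencies.}
It remains to obtain a short summary from a fast query algorithm. From here on we assume $K\ge\sqrt L$. We take the largest $h$ with $D\le L^{\eps/40}$, so $h=\Theta(\lg\lg n)$. Our goal is $t=\Omega(kh)$, so we may assume $t\le kh$.

For each type of query we will specify a random query $Q(x,v)$ in which $x$ is uniform in $[X]$ and independent of the updates. There are $\ell/\sigma$ trees, and no cell belongs to two of them. We choose $T$ so that this query makes at most $\theta=t\sigma/\ell$ probes to $T$-cells in expectation. Put
\[
u=\ceil{12\theta}=O(1+kh\sigma\lambda/L)=O(1+kD^2/L).
\]
Once the updates and the random string are fixed, call a query \emph{good} if it is answered correctly with at most $12t$ probes, of which at most $12\theta$ go to $T$-cells. By Markov's inequality, the random query is good with probability at least $2/3-2/12=1/2$. Observe also that $x_i$ is uniform in $[X]$ when $i$ is uniform in $[R]$.

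We describe a summary by an encoder, who knows everything, and a decoder, who knows $C_r$. They can \emph{replay} any good query whose range the decoder knows. The encoder flags each probe that touches a $T$-cell not yet listed in $Y$, and appends the content of that cell to $Y$. It writes the positions and epochs of the flagged probes into $A$. The decoder simulates the query, keeping any writes private to that simulation. At a flagged probe it takes the next entry of $Y$ and remembers the address. Any other probed cell has either been remembered or is not a $T$-cell, and in the latter case $C_r$ gives its content.

At most $u$ of at most $12t\le uL$ probes are flagged. A replay therefore costs $O(u\lg L)=O(uD)$ bits of advice. If $A$ begins with $G$ and $Y$ is produced by replays, then properties~1 and~2 hold. All advice will be self-delimiting, so its expected length bounds its entropy.

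\begin{lemma}
\label{lem:freq}
Suppose queries report frequencies, and let $k=\floor{K/2}$ and $g=0$. Then some tree has a summary with $|Y|\le12\theta R$.
\end{lemma}
\begin{proof}
Here $\cV$ contains only $v=(-1,\ldots,-1)$, and the random query is $Q(x,v)$. By~\eqref{eq:compare} all $k$ colors are majorities, and their frequencies reveal $Z(x)$. Let $G$ be the set of $i$ for which $Q(x_i,v)$ is good, so that $\Ex|G|\ge R/2$. We write $G$ in $R$ bits and replay these queries. The advice has length $O(RuD)=Rk\cdot O(D/k+D^3/L)=o(Rk)$.
\end{proof}

\subparagraph*{Queries without Frequencies.}
Now the decoder must learn $Z(x_i)$ one bit at a time, through many queries, and all of them must share a few $T$-cells. We will find a set of cells that serves a tiny fraction of all batches of queries. We then move each batch that we need into this fraction by altering a few of its comparisons.

\begin{proposition}
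\label{prop:concentration}
Let $\cF$ contain a fraction $\gamma>0$ of a product of $m$ finite sets. The expected Hamming distance from a uniform point of the product to $\cF$ is at most $\sqrt{(m/2)\ln(1/\gamma)}$.
\end{proposition}
\begin{proof}
The distance $\Delta$ changes by at most one when one coordinate changes. McDiarmid's inequality~\cite{mcdiarmid1989} therefore gives $\Pr[\Delta\le\Ex\Delta-y]\le\exp(-2y^2/m)$ for $y\ge0$. For $y=\Ex\Delta$, the left side equals $\gamma$.
\end{proof}

\begin{lemma}
\label{lem:plain}
Suppose $K\le L^{2-\eps}$, and let $g=\floor{\sqrt{K/2}}$ and $k=g^2$. Then some tree has a summary with $|Y|\le12\theta R$, even if queries do not report frequencies.
\end{lemma}
\begin{proof}
We have $g=\Omega(L^{1/4})$, $g\le L^{1-\eps/2}$ and $\lg k\le D$. Hence $|\cV|\le(k2^D+1)^g=n^{o(1)}$, as required. Since $D^{10}\le L^{\eps/4}$, we also have
\begin{equation}
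\label{eq:ug}
u/g=O(1/g+gD^2/L)=O(D^{-10}).
\end{equation}

\emph{The queries.} Divide the $k$ colors into $g$ groups of $g$ colors. In each group, list the $gD$ pairs $(c,d)$ of a color and a bit position $0\le d<D$. The list goes color by color, with $d$ decreasing within a color. We regard it as cyclic and identify it with $\mathbb{Z}_{gD}$. A \emph{pattern} $\pi\in\Pi=(\mathbb{Z}_{gD})^g$ selects one pair from each group. Given $x$ and $\pi$, set
\[
v_c=2^{d+1}\floor{Z(x)_c/2^{d+1}}+2^d-1
\]
for each selected pair $(c,d)$, and $v_c=-1$ for all other colors. Then $v\in\cV$, and we write $Q[x,\pi]=Q(x,v)$. For a selected pair, $v_c$ depends only on the bits of $Z(x)_c$ above position $d$. By~\eqref{eq:compare}, $c$ is a majority exactly when bit $d$ is one. The random query used to choose $T$ is $Q[x,\pi]$ with $x$ and $\pi$ independent and uniform.

\emph{The cells.} Let $G$ be the set of $i$ such that $Q[x_i,\pi]$ is good for at least a quarter of the patterns. If $p$ is the probability that a uniform $i$ has this property, then $1/2\le p+(1-p)/4$, so $p\ge1/3$. If there are more than $k2^\lambda\rho^r=k\rho^\sigma R$ $T$-cells, we put $G=\emptyset$ instead. By~\eqref{eq:memory} this has probability at most $1/L^2$, so $\Ex|G|\ge R/4$. When $G$ is empty, the advice is just $G$ and $Y$ is empty.

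Otherwise, call a tuple $(\pi_i)_{i\in G}\in\Pi^G$ a \emph{batch}. For at least a $4^{-R}$ fraction of the batches, all queries $Q[x_i,\pi_i]$ are good. Such a batch probes at most $12\theta R\le uR$ $T$-cells. The number of sets of at most $uR$ $T$-cells is at most $(3k\rho^\sigma)^{uR}=2^{O(uRD)}$. Hence there are a set $\cS$ of at most $12\theta R$ cells and a family $\cF$ containing a $2^{-O(uRD)}$ fraction of all batches, with the following property. Every query of every batch in $\cF$ is good and probes no $T$-cell outside $\cS$.

The set of batches is a product of $|G|g\le Rg$ copies of $\mathbb{Z}_{gD}$. By Proposition~\ref{prop:concentration}, a uniform batch is at expected distance $O(R\sqrt{guD})$ from $\cF$.

\emph{The decoding.} The further random values in $\omega$ are independent uniform patterns $s_1,\ldots,s_R$. We choose $G$, $\cS$ and $\cF$ without looking at them. The advice begins with $G$. For each $i\in G$ and each group, it then gives all $D$ bits of $Z(x_i)_c$, where $c$ is the color that $s_i$ selects in that group.

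Decoding proceeds in steps $q=0,\ldots,gD-1$. The \emph{target} of step $q$ is the batch obtained from $(s_i)_{i\in G}$ by adding $q$ to every coordinate. In this step the decoder will learn bit $d$ of $Z(x_i)_c$, for every $i\in G$ and every pair $(c,d)$ that the target selects for $i$. It already knows the higher bits of $Z(x_i)_c$: either $c$ is the starting color of its group, or those bits were targets in the preceding steps.

The encoder picks a batch of $\cF$ closest to the target. For each $i\in G$, it lists the groups in which the two batches differ. For each such group it writes the substituted pair, the threshold $v_c$ of that pair, and the value of the target bit. This takes $O(D)$ bits per difference, and $O(1)$ bits to end the list for each $i$.

The decoder now knows all thresholds of the chosen batch, since it can compute those of the unchanged groups itself. The queries of the batch are replayed. They are good, so their answers give the target bits of the unchanged groups. After the last step the decoder knows $Z(x_i)$ for all $i\in G$. All cells listed in $Y$ are distinct members of $\cS$, so $|Y|\le12\theta R$.

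\emph{The advice.} Given $G$ and $\cF$, each target is a uniform batch. The expected length of the advice is therefore at most
\[
R+RgD+gD\cdot O\bigl(RuD+RD\sqrt{guD}\bigr)
=Rk\cdot O\bigl(D^2u/g+D^{5/2}\sqrt{u/g}\bigr).
\]
By~\eqref{eq:ug} this is $o(Rk)$, which establishes property~4.
\end{proof}

We can now prove that the query time of Theorem~\ref{thm:upper} is optimal.

\begin{theorem}
\label{thm:lower}
Let $\eps\in(0,1)$ be a constant and let $1/\alpha\ge2$ be an integer. Suppose that either
\begin{enumerate}
\item $1/\alpha\le\lg^{2-\eps}n$, or
\item $1/\alpha\le n^{1-\eps}$ and queries also report the frequencies of the majorities.
\end{enumerate}
Then every dynamic range $\alpha$-majority data structure with $\Theta(\lg n)$-bit cells, amortized update time $\lg^{O(1)}n$ and error probability at most $1/3$ has expected query time $\Omega(\lg n/\lg\lg n+(1/\alpha)\lg\lg n)$.
\end{theorem}
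\begin{proof}
Theorem~\ref{thm:easy} gives the first term, which dominates when $K<\sqrt L$. For $K\ge\sqrt L$, choose $k=\Theta(K)$ as in Lemma~\ref{lem:plain} in case~1, and as in Lemma~\ref{lem:freq} in case~2. If $t>kh$ we are done. Otherwise there is a summary with $|Y|\le12\theta R$, and Lemma~\ref{lem:add} gives $12\theta w\ge k(h+1)2^h\lambda/8$. Since $\sigma<2^{h+1}$ and $\lambda\ell=\Theta(w)$,
\[
t=\frac{\theta\ell}{\sigma}\ge\frac{k(h+1)\lambda\ell}{192\,w}=\Omega(K\lg\lg n).\qedhere
\]
\end{proof}

Taking $1/\alpha=\ceil{\lg n}$ answers the question of Gagie et al.~\cite{ghn2020}.

\begin{corollary}
No dynamic range $\alpha$-majority data structure with $\Theta(\lg n)$-bit words and polylogarithmic update time has query time $O(\lg n/\lg\lg n+1/\alpha)$ for all $\alpha$, regardless of its space usage.
\end{corollary}

\newpage
\appendix

\section{Omitted Proofs}
\label{appendix}

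\begin{proof}[Proof of Theorem~\ref{thm:easy}]
We use the hard instance of Section~\ref{sec:lower} with $k=g=1$, $h=0$ and $R=1$. Then $|\cV|=2^D+1=n^{o(1)}$, each $T(e)$ equals $\{e\}$, and $z_e(x_1)$ is uniform in $\{0,\ldots,2^\lambda-1\}$. Let $\beta$ be an independent uniform bit, and ask the query $Q(x_1,Z(x_1)-\beta)$. By~\eqref{eq:compare}, color $1$ is a majority exactly when $\beta=1$. The query thus recovers $\beta$ with probability at least $2/3$.

Fix an epoch $e$. Simulate the query by taking each cell from $M_{e-1}$ if it is listed there, and from the memory at the start of epoch $e$ otherwise. The result of the simulation is $1$ if it halts and reports color $1$, and $0$ otherwise. This result is a function of $C_e$ and $z_e(x_1)-\beta$. It agrees with the real execution unless the latter probes a cell of epoch $e$.

If $z_e(x_1)$ were independent of $C_e$, any such function would equal $\beta$ with probability at most $1/2+2^{-\lambda}$. The reason is that $z_e(x_1)$ and $z_e(x_1)-1$ are at total variation distance $2^{-\lambda}$. By Lemma~\ref{lem:leak} and Pinsker's inequality, the joint distribution of $z_e(x_1)$ and $C_e$ is within $O(1/L)$ of the product of its marginals. The simulation therefore recovers $\beta$ with probability at most $1/2+o(1)$.

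Consequently, the real query probes a cell of epoch $e$ with probability at least $1/6-o(1)$. Summing over the epochs gives $t=\Omega(\ell)=\Omega(\lg n/\lg\lg n)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:finger}]
Store the members at the leaves of a level-linked $(2,4)$-tree~\cite{hm1982}. Each node records the number of leaves below it and their smallest and largest keys. Updates, rank, select and successor visit $O(1)$ nodes per level.

Given the leaf of a member $p$ and a bound $y\ge p$, we count the members in $(p,y]$; those to the left of $p$ are counted symmetrically. We keep a current node $u$, initially the leaf of $p$, and maintain that exactly the members in $(p,\max(u)]$ have been counted. Let $u'$ be the right neighbor of $u$ on its level. If there is none, we stop. If $\max(u')>y$, we count the keys at most $y$ below $u'$ by one descent and stop. Otherwise we add the size of $u'$ and move to $u'$, or to its parent if $u'$ is a last child.

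At most four steps are made on each level. We leave height $i$ only after counting a whole node of that height, which holds at least $2^i$ members of the interval. The greatest height reached, and hence the running time, is $O(\lg(2+d))$.
\end{proof}

\end{document}
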